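\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cu}{\mathcal U}
\newcommand{\cw}{\mathcal W}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Menger's theorem for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni and Berger proved that for any two vertex sets $A,B$ in a
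digraph of arbitrary cardinality, some family of disjoint
$A$--$B$-paths has a transversal that separates $A$ from $B$. We give
a short, self-contained proof of this theorem. Its new ingredient is a
closure operation on the edges of an unhindered network, such that
deleting a closed set creates no hindrance. The proof uses neither
stationary sets nor the infinite version of K\"onig's theorem.
\end{abstract}

\maketitle

\section{History of the problem}

Let $A$ and $B$ be sets of vertices in a digraph. An
\emph{$A$--$B$-path} is a finite directed path, possibly a single
vertex, that starts in $A$ and ends in $B$. A set of vertices is
\emph{$A$--$B$-separating} if it meets all such paths. Menger
\cite{menger} showed that in the finite case the largest number of
disjoint $A$--$B$-paths is the smallest size of a separating set.
Erd\H{o}s observed that this equality of cardinals persists in
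infinite graphs (see \cite{konigbook}), and conjectured the following
much stronger statement.

\begin{theorem}[Aharoni and Berger \cite{ab}]\label{main}
Let $G$ be a digraph of any cardinality, and let $A,B\subseteq V(G)$.
Then there are a set $\cp$ of vertex-disjoint $A$--$B$-paths and an
$A$--$B$-separating set that consists of exactly one vertex from each
member of $\cp$.
\end{theorem}

The countable bipartite case is due to Podewski and Steffens
\cite{ps}. Aharoni proved the general bipartite case \cite{akonig},
building on his work with Nash-Williams and Shelah \cite{ans}, and
later the case of countable digraphs \cite{acountable}. In the latter
paper the conjecture was reduced to a Hall-type statement: $A$ can be
linked into $B$ unless there is a certain obstruction, called a
\emph{hindrance}.

The proof of this statement in \cite{ab} has two parts. The first shows
that one vertex of $A$ can be linked to $B$ by a path whose deletion
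creates no hindrance. The second, and by far the longer, deals with the
hindrances that appear at limit stages when this step is iterated. It
builds transfinite ladders, proves that the bad stages of a ladder form
a non-stationary set, and then uses half-way linkages, safe alternating
paths, hammocks and imaginary edges to get past the bad stages without
producing infinite paths. Jo\'o \cite{jwasteful} has raised the
possibility of a simplification, but we know of no other complete proof
of the theorem.\footnote{The undirected case would follow from the
intersection conjecture for general infinite matroids \cite{acf}. A
proof of that conjecture is claimed in \cite{zypen}, but the operator
used there is not the matroid closure, and a counterexample to the
conjecture has since been announced \cite{counter}.}

The point of the present paper is that bad stages can be avoided
altogether. Theorem~\ref{closed} assigns in advance to every edge $e$ a
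small set $Z(e)$ of edges, so that \emph{every} set of the appropriate
size that is closed under $Z$ can be deleted without creating a
hindrance. Closure is easily arranged at all limit stages of a
recursion, and so the rest is a direct induction on cardinality. None
of the devices just listed is needed, and no special case of
Theorem~\ref{main} is assumed.

Several ideas are inherited. Waves, hindrances and the reduction in
Section~\ref{sec:hall} come from \cite{acountable,ab}. We use them for
edge-disjoint paths, as Jo\'o does in \cite{jmenger}.
Lemma~\ref{merge} is a variant of the ``arrow'' operation of \cite{ab},
and Section~\ref{sec:alt} applies the augmenting path method of Ford
and Fulkerson \cite{ff}. Section~\ref{sec:one} is a shortened form of
the argument in \cite[Section~6]{ab}. Building a hindrance out of
``popular'' elements is an idea of \cite{akonig,ab}. Cutting a
structure along a continuous chain of small sets goes back to
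\cite{ans}; see \cite{jlc} for a recent instance. In these works the
desired property is preserved along a closed unbounded part of a chain
of regular length. The new steps here are Theorem~\ref{closed}, which
refers to no chain and holds for singular cardinals too, and the
induction in Section~\ref{sec:link} that it makes possible.

\section{Notation}

\subsection{Networks}
A \emph{network} is a digraph $D=(V,E)$ with two distinguished vertices
$s\ne t$, in which no edge enters $s$ and no edge leaves $t$. Parallel
edges are allowed, and loops are not. An edge $e$ goes from $\tail(e)$
to $\head(e)$. It is a \emph{source edge} if $\tail(e)=s$. For
$R\subseteq V\setminus\{s,t\}$ we denote by $\out(R)=\out_D(R)$ the set
of edges with tail in $R$ and head outside $R$. For a set $F$ of edges,
$D-F$ is the network $(V,E\setminus F)$. Braces around singletons are
often omitted.

\subsection{Trails and warps}
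A \emph{trail} $P$ is a finite non-empty sequence of distinct edges, in
which the head of each edge is the tail of the next. Its edge set is
$E(P)$. Its \emph{inner vertices} are the heads of all its edges but
the last. A trail is \emph{within} a set $R$ if its inner vertices
belong to $R$, and it is \emph{grounded} if it starts at $s$.

A \emph{warp} $\cw$ is a set of pairwise edge-disjoint trails, and
$E[\cw]$ is the set of edges on these trails. A warp is grounded, or
within $R$, if all its trails are. It \emph{covers} $F$ if
$F\subseteq E[\cw]$. A \emph{linkage} is a warp of $s$--$t$-trails that
covers all source edges, and a network with a linkage is
\emph{linkable}.

\section{Waves and hindrances}

\begin{definition}
Let $R\subseteq V\setminus\{s,t\}$. A \emph{wave on $R$} is a grounded
warp within $R$ that covers $\out(R)$. If there is a wave on $R$, then
$R$ is \emph{full}. A trail of a wave on $R$ is \emph{spare} if it ends
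in $R$. A wave with a spare trail is a \emph{hindrance}, and a network
that contains one is \emph{hindered}.
\end{definition}

Every edge of a wave on $R$ has its tail in $R\cup\{s\}$. If its head
is outside $R$, then it is the last edge of its trail.

\subsection{Merging waves}
We shall have to combine waves that belong to different subnetworks.
The result need not be grounded, but we can say where its trails begin.

\begin{lemma}[the merging lemma]\label{merge}
Let $I$ be a well-ordered set with first element $0$. For $i\in I$ let
$S_i\subseteq E$, and let $\cw_i$ be a wave on $R_i$ in $D-S_i$. Put
$R=\bigcup_{i\in I}R_i$. Then $D$ contains a warp $\cw$ within $R$ such
that:
\begin{enumerate}
\item $\cw$ covers $\out_D(R)$ and contains all spare trails of
$\cw_0$.
\item If $e$ is the first edge of a non-grounded trail of $\cw$, then
there is $i\in I$ such that $e\in S_i$ and
$e\in\out_D(R)\cup\bigcup_{j>i}E[\cw_j]$.
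\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{rank} of $v\in R$ is the least $i$ with $v\in R_i$. Define a
partial map $\pi$ on $E$ as follows. If $\tail(e)$ has rank $i$ and $e$
lies on a trail of $\cw_i$, then $\pi(e)$ is the edge preceding $e$ on
that trail. (There is one, since the trail is grounded.) The map $\pi$
is injective: the head of $\pi(e)$ determines $i$, and $e$ is the
successor of $\pi(e)$ in $\cw_i$.

Let $L$ consist of $\out_D(R)$ and the last edges of the spare trails
of $\cw_0$. A value of $\pi$ has its head in $R$, and if this head is
in $R_0$ then the edge has a successor in $\cw_0$. So no edge of $L$ is
a value of $\pi$. By injectivity, the sequences
$g,\pi(g),\pi^2(g),\dots$ for $g\in L$, each continued as long as
possible, are disjoint and without repetitions. They are also finite.
Indeed, the rank of the tail never increases along such a sequence, and
while it is constant the sequence runs backwards along a single trail.
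Let $\cw$ consist of these sequences, reversed. This is a warp within
$R$. It satisfies (1), since all inner vertices of trails of $\cw_0$
have rank $0$.

Let $e$ be as in (2). Then $\tail(e)\in R$, say with rank $i$, and
$e\notin E[\cw_i]$ because $\pi(e)$ is undefined. If $e\in L$, then
$e\in\out_D(R)$. Otherwise $e$ is a value of $\pi$, so
$e\in E[\cw_j]$, where $j$ is the rank of $\head(e)$. Then
$\tail(e)\in R_j$ and $j\neq i$, so $j>i$. In both cases
$e\in\out_D(R_i)$. Since $\cw_i$ does not cover $e$, we have
$e\in S_i$.
\end{proof}

The empty set is full. Taking all $S_i$ empty, we therefore get:

\begin{corollary}\label{union}
Any union of full sets is full. In particular, every network has a
largest full set.
\end{corollary}

\subsection{Alternating paths}\label{sec:alt}
The \emph{excess} of a finite edge set $J$ at a vertex $x$ is the
number of edges of $J$ entering $x$ minus the number leaving $x$. The
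edge set of a finite grounded warp has, at each $x\ne s$, excess equal
to the number of trails ending at $x$. Conversely:

\begin{observation}\label{decompose}
Let $R\subseteq V\setminus\{s,t\}$, and let $J$ be a finite set of
edges with tails in $R\cup\{s\}$, whose excess is non-negative on $R$.
Then some grounded warp within $R$, with all edges in $J$, covers
$J\cap\out(R)$. If the excess is positive at a given $v\in R$, the warp
can be chosen to contain a trail ending at $v$.
\end{observation}

\begin{proof}
At each $x\in R$ choose an injection $\pi$ from the edges of $J$
leaving $x$ to those entering $x$. Iterate $\pi$, as in the last proof,
from every edge of $J\cap\out(R)$, and also, if $v$ is given, from an
edge of $J$ that enters $v$ and is not a value of $\pi$. The sequences
obtained are disjoint and without repetitions, hence finite, and they
can stop only at source edges.
\end{proof}

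Let $\cw$ be a wave on $R$. A \emph{$\cw$-alternating path} is a
directed path $P$, possibly without edges, in the digraph obtained from
the subgraph induced on $R$ by reversing the edges of $\cw$. We regard
$E(P)$ as a subset of $E$. Suppose that $P$ goes from $u$ to $v$, and
that $\cw'$ is a finite subset of $\cw$ containing all trails of $\cw$
that meet $E(P)$. Following $P$ edge by edge, we see that
\begin{equation}\label{switch}
\text{replacing $E[\cw']$ by $E[\cw']\triangle E(P)$ moves one unit of
excess from $u$ to $v$.}
\end{equation}

\begin{observation}\label{restrict}
Let $\cw$ be a wave on $R$, let $u\in R$, and let $U$ be the set of
vertices reachable from $u$ by $\cw$-alternating paths. On each trail
of $\cw$, the edges with at least one end in $U$ form an initial
segment. The non-empty segments form a wave on $U$, denoted by $\cw|U$.
\end{observation}

\begin{proof}
No edge of $\cw$ goes from $R\setminus U$ to $U$. So an edge of $\cw$
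with an end in $U$ has its tail in $U\cup\{s\}$, and its predecessor,
if any, has its head in $U$. Thus we obtain initial segments, and they
are within $U$. Every edge of $\out(U)$ belongs to $E[\cw]$: by the
definition of $U$ if its head is in $R$, and by the definition of a
wave otherwise.
\end{proof}

Call a non-empty set $U\subseteq V\setminus\{s,t\}$ \emph{overfull} if
for every $v\in U$ some wave on $U$ has a trail ending at $v$.

\begin{lemma}\label{overfull}
A hindered network has an overfull set.
\end{lemma}

\begin{proof}
Let $\cw$ be a wave with a spare trail $Q$ ending at $u$, and let $U$
be as in Observation~\ref{restrict}. Then $Q\in\cw|U$. Given $v\in U$,
take a $\cw$-alternating path $P$ from $u$ to $v$. It lies in $U$, and
so is also $(\cw|U)$-alternating. Let $\cw'$ consist of $Q$ and the
trails of $\cw|U$ meeting $E(P)$. By \eqref{switch}, the excess of
$J=E[\cw']\triangle E(P)$ is non-negative on $U$ and positive at $v$.
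Also, $J$ contains $E[\cw']\cap\out(U)$ and avoids the other trails of
$\cw|U$. In $\cw|U$, replace $\cw'$ by the warp that
Observation~\ref{decompose} gives for $U$, $J$ and $v$.
\end{proof}

\begin{lemma}\label{staysfull}
Let $f$ be an edge that is not a source edge, and suppose that $D-f$ is
unhindered. Then every set that is full in $D$ is full in $D-f$.
\end{lemma}

\begin{proof}
Let $\cw$ be a wave on $R$ in $D$. We may assume that $f\in E[\cw]$.
Put $u=\tail(f)\in R$ and $v=\head(f)$, and let $U$ be as in
Observation~\ref{restrict}. If $v\notin U$, then $f$ is the last edge,
and not the first, of a trail of $\cw|U$. Removing $f$ from this trail
produces a hindrance on $U$ in $D-f$, which is impossible.

So there is a $\cw$-alternating path $P$ from $u$ to $v$. It does not
use $f$, whose reverse enters $u$. Let $\cw'$ consist of the trails of
$\cw$ meeting $E(P)\cup\{f\}$. By \eqref{switch}, the set
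$J=(E[\cw']\triangle E(P))\setminus\{f\}$ has the same excess as
$E[\cw']$ at every vertex. It contains $E[\cw']\cap\out(R)$ and avoids
the other trails of $\cw$. Replacing $\cw'$ by the warp that
Observation~\ref{decompose} gives for $R$ and $J$, we obtain a wave on
$R$ in $D-f$.
\end{proof}

\section{Reduction to a Hall-type theorem}\label{sec:hall}

Sections~\ref{sec:one}--\ref{sec:link} prove the following edge form of
the Hall-type statement of \cite{acountable,ab}.

\begin{theorem}[the linkability theorem]\label{hall}
Every unhindered network has a linkage.
\end{theorem}

Let us first see that this is enough.

\begin{corollary}\label{edge}
In every network there are a warp $\cp$ of $s$--$t$-trails and a set
$C$, consisting of exactly one edge from each trail of $\cp$, that
meets all $s$--$t$-trails.
\end{corollary}

\begin{proof}
Let $R$ be the largest full set, and $\cw$ a wave on it. Let $C$ be the
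set of edges with tail in $R\cup\{s\}$ and head outside $R$. Every
$s$--$t$-trail meets $C$. For $c\in C$ let $P_c$ be the one-edge trail
$(c)$ if $c$ is a source edge, and otherwise the trail of $\cw$ ending
with $c$. These trails are edge-disjoint.

Form a network $D^*$ on $V\setminus R$ by keeping the edges whose heads
are outside $R$, and moving all tails that are in $R$ to $s$. Its set
of source edges is $C$. A grounded warp in $D^*$ \emph{lifts} to a
grounded warp in $D$, by replacing the first edge $c$ of each trail
with $P_c$.

Suppose that $R^*$ is full in $D^*$. Take a wave on $R^*$, add the
edges of $C$ that it does not use as one-edge trails, and lift. The
result is a wave on $R\cup R^*$ in $D$, so $R^*=\emptyset$ by the
choice of $R$. Hence $D^*$ is unhindered. By Theorem~\ref{hall} it has
a linkage, and the lift of this linkage is the required warp $\cp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
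Form a network with vertices $s$, $t$, and $v^-,v^+$ for $v\in V(G)$.
Its edges are $(v^-,v^+)$ for $v\in V(G)$, $(u^+,v^-)$ for
$(u,v)\in E(G)$, $(s,a^-)$ for $a\in A$, and $(b^+,t)$ for $b\in B$.
An $s$--$t$-trail uses the edge $(v^-,v^+)$ at each visit to $v^-$ or
$v^+$. So these trails correspond to the $A$--$B$-paths of $G$, and
edge-disjoint trails correspond to vertex-disjoint paths.

Take $\cp$ and $C$ from Corollary~\ref{edge}. For $c\in C$ choose
$v_c\in V(G)$ such that $v_c^-$ or $v_c^+$ is an end of $c$. If an
$s$--$t$-trail contains $c$, then the corresponding path contains
$v_c$. Hence $\{v_c: c\in C\}$ is $A$--$B$-separating, and it consists
of one vertex from each of the disjoint paths corresponding to $\cp$.
\end{proof}

\begin{remark}
Some authors require an $A$--$B$-path to meet $A$ only in its first
vertex and $B$ only in its last. For this version, replace each path by
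a subpath of that kind. The subpath meets the separating set, and so
retains the chosen vertex.
\end{remark}

\section{Safely linking one edge}\label{sec:one}

\begin{theorem}\label{one}
Let $a$ be a source edge of an unhindered network $D$. Then there is an
$s$--$t$-trail $P$, beginning with $a$, such that $D-E(P)$ is
unhindered.
\end{theorem}

The plan follows \cite[Section~6]{ab}. We grow from $a$ a maximal set
of edges whose finite subsets can be deleted safely. If it does not
reach $t$, then every way out of it is blocked by a wave, and these
waves combine into a hindrance. The saving comes from
Lemma~\ref{staysfull}, which makes the relevant full sets a directed
family.

\begin{proof}
Put $r=\head(a)$ and $D'=D-a$. A hindrance in $D'$ is also one in $D$,
so $D'$ is unhindered. By Zorn's lemma there is a maximal set $T$ of
edges of $D'$ such that:
\begin{enumerate}
\item[(i)] the tail of every edge of $T$ is reachable from $r$ along
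edges of $T$;
\item[(ii)] $D'-F$ is unhindered for every finite $F\subseteq T$.
\end{enumerate}
Let $X$ be the set of vertices reachable from $r$ along edges of $T$,
including $r$. All edges of $T$ have both ends in $X$, and $s\notin X$.
If $t\in X$, then by (ii) we can take for $P$ the edge $a$ followed by
an $r$--$t$-path in $T$. Suppose, then, that $t\notin X$.

For finite $F\subseteq T$ let $R_F$ be the largest full set of $D'-F$.
By (ii) and repeated use of Lemma~\ref{staysfull},
\begin{equation}\label{monotone}
R_F\subseteq R_{F'}\quad\text{whenever $F\subseteq F'$ are finite
subsets of $T$.}
\end{equation}
Let $R$ be the union of all the sets $R_F$, and let
$K=\{f\in T:\head(f)\notin R\}$.

\begin{assertion}\label{tails}
The tail of every edge $e\in\out(X)$ lies in $R$.
\end{assertion}

We have $e\notin T$, and $T\cup\{e\}$ satisfies (i). So $D'-F-e$ is
hindered for some finite $F\subseteq T$. By Lemma~\ref{overfull} it has
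an overfull set $U$. Since $D'-F$ is unhindered, $e\in\out(U)$. Take a
wave on $U$ in $D'-F-e$ with a trail ending at $\tail(e)$, and extend
this trail by $e$. This shows that $U$ is full in $D'-F$. Thus
$\tail(e)\in U\subseteq R_F$, as asserted.

\begin{assertion}\label{rfull}
$R$ is full in $D'-K$.
\end{assertion}

Let $F_0\subseteq T$ be finite. Using \eqref{monotone}, choose finite
sets $F_0\subseteq F_1\subseteq\dots\subseteq T$ such that the heads of
all edges of $F_n\setminus K$ lie in $R_{F_{n+1}}$. Put
$R'=\bigcup_{n<\omega}R_{F_n}$. Since $R_{F_0}\subseteq R'\subseteq R$
and $F_0$ is arbitrary, by Corollary~\ref{union} it suffices to show
that $R'$ is full in $D'-K$.

Take a wave on $R_{F_n}$ in $D'-F_n$. An edge of $K$ can occur in it
only as the last edge of a trail. Discarding these trails leaves a wave
$\cw_n$ on $R_{F_n}$ in $D'-K-F_n$. Apply Lemma~\ref{merge} in $D'-K$
to the waves $\cw_n$, with $S_n=F_n\setminus K$. An edge of $S_n$ has
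its head in $R'$, and is not used by any $\cw_m$ with $m>n$. So by part
(2) of the lemma the merged warp is grounded, and it is a wave on $R'$.
This proves the assertion.

\smallskip
Now let $\cw$ be a wave on $R$ in $D'-K$. By Assertion~\ref{tails},
every edge of $\out_D(R\cup X)$ belongs to $\out_D(R)$. Such an edge is
not in $K$, since its head is outside $X$, and so $\cw$ covers it.
Hence $\cw\cup\{(a)\}$ is a wave on $R\cup X$ in $D$. Its trail $(a)$
is spare, a contradiction.
\end{proof}

\section{Safely deleting closed sets}\label{sec:closed}

Deletions that are harmless one after another may create a hindrance in
the limit.

\begin{example}
Let $V=\{s,v,t\}$, with $\aleph_0$ edges from $s$ to $v$ and $\aleph_1$
edges from $v$ to $t$. Delete the latter one by one, in order type
$\omega_1$. The network is unhindered at all countable stages, and
hindered at the end. This is prevented by the rule that all source
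edges must be deleted along with any edge into $t$.
\end{example}

We now show that a rule of this kind always exists. Given a function
$Z$ assigning a set of edges to every edge, call $M\subseteq E$
\emph{$Z$-closed} if $Z(e)\subseteq M$ for all $e\in M$.

\begin{theorem}\label{closed}
Let $D$ be an unhindered network, and $\kappa$ an uncountable cardinal.
Then there are sets $Z(e)\subseteq E$, for $e\in E$, each of
cardinality less than $\kappa$, such that $D-M$ is unhindered for every
$Z$-closed set $M$ with $|M|\le\kappa$.
\end{theorem}

Here is the idea. A hindrance in $D-M$ fails to be one in $D$ only
because it does not cover certain edges of $M$. Its spare trail can be
rerouted to cover any one of them. If there is no suitable function
$Z$, then we find enough such hindrances to give every uncovered edge
a spare trail of its own, with one spare trail left over.

\begin{proof}
Call $M\subseteq E$ \emph{bad} if $|M|\le\kappa$ and $D-M$ is hindered.
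For every bad $M$ fix, by Lemma~\ref{overfull}, a set $R_M$ that is
overfull in $D-M$, and put
\[
S_M=M\cap\out_D(R_M).
\]
Since $D$ is unhindered, $S_M\ne\emptyset$. For a family $\cm$ of bad
sets and an edge $e$, write $\cm(e)=\{M\in\cm: e\in S_M\}$. Say that
$e$ is \emph{popular} in $\cm$ if every set of fewer than $\kappa$
edges is contained in some member of $\cm(e)$.

Start with the family $\cm$ of all bad sets, and repeat the following
step transfinitely for as long as possible, taking intersections at
limit stages.
\begin{quote}
Choose an edge $e$ that is not popular in $\cm$ and has
$\cm(e)\neq\emptyset$. Let $Z(e)$ be a set of fewer than $\kappa$ edges
that is contained in no member of $\cm(e)$. Discard all members of
$\cm(e)$ from $\cm$.
\end{quote}
No edge is chosen twice, so the process stops. Put $Z(e)=\emptyset$ for
the edges never chosen. From now on $\cm$ denotes the final family. As
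the process has stopped,
\begin{equation}\label{popular}
\text{for every $M\in\cm$, all edges of $S_M$ are popular in $\cm$.}
\end{equation}
If $M$ was discarded when $e$ was chosen, then $e\in M$ and
$Z(e)\not\subseteq M$, so $M$ is not $Z$-closed. It therefore suffices
to show that $\cm=\emptyset$. We assume otherwise, and construct a
hindrance in $D$.

For every $\alpha<\kappa$ we shall choose a set $M_\alpha\in\cm$ and an
edge $e_\alpha\in S_{M_\alpha}$. Write $R_\alpha=R_{M_\alpha}$ and
$S_\alpha=S_{M_\alpha}$. Once this choice is made, we use the fact that
$R_\alpha$ is overfull to fix a wave $\cw_\alpha$ on $R_\alpha$ in
$D-M_\alpha$, with a spare trail $Q_\alpha$ ending at
$\tail(e_\alpha)$. We then let $C_\alpha$ be the smallest set of edges
that contains $E(Q_\alpha)$, and contains $E(P)$ whenever it meets
$E(P)$ for a trail $P\in\bigcup_{\beta\le\alpha}\cw_\beta$. Trails are
finite, and an edge lies on at most one trail of each $\cw_\beta$, so
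\begin{equation}\label{small}
|C_\alpha|\le|\alpha|+\aleph_0 .
\end{equation}

\begin{assertion}\label{choices}
The choices can be made so that:
\begin{enumerate}
\item[(a)] every edge of $S=\bigcup_{\beta<\kappa}S_\beta$ equals
$e_\alpha$ for some $\alpha>0$;
\item[(b)] $C_\beta\subseteq M_\alpha$ whenever $\beta<\alpha$.
\end{enumerate}
\end{assertion}

Partition $\kappa\setminus\{0\}$ into sets $I_\beta$, $\beta<\kappa$,
of cardinality $\kappa$. Moving to $I_0$ the elements of $I_\beta$ that
are at most $\beta$, we may assume that $\min I_\beta>\beta$ for all
$\beta$. Choose $M_0\in\cm$ and $e_0\in S_0$ arbitrarily. As soon as a
set $M_\beta$ has been chosen, list $S_\beta$ as
$(e_\alpha:\alpha\in I_\beta)$, allowing repetitions. This is possible
since $0<|S_\beta|\le\kappa$, and it ensures (a). At a stage $\alpha>0$
the edge $e_\alpha$ is already specified, and by \eqref{popular} it is
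popular. By \eqref{small}, the set $\bigcup_{\beta<\alpha}C_\beta$ has
cardinality at most $|\alpha|+\aleph_0<\kappa$. So it is contained in a
member of $\cm(e_\alpha)$, which we take as $M_\alpha$. This proves the
assertion.

\smallskip
We wish to merge the waves $\cw_\alpha$ while keeping all the trails
$Q_\alpha$. The merging lemma protects only the spare trails of the
first wave, but (b) allows each wave to be first in its own part of the
network.

Consider the smallest equivalence relation on $E$ in which any two
edges on a common trail of $\bigcup_{\alpha<\kappa}\cw_\alpha$ are
equivalent, and call its classes \emph{blocks}. By (b), no trail of
$\cw_\alpha$ meets $C_\beta$ when $\alpha>\beta$. It follows that each
$C_\beta$ is a block, and that $C_\alpha\neq C_\beta$ for
$\alpha>\beta$.

Put $R=\bigcup_{\alpha<\kappa}R_\alpha$, and let $C$ be any block. For
each $\alpha$, the warp $\cw_\alpha$ avoids $S_\alpha$ and covers
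$\out_D(R_\alpha)\setminus S_\alpha$. So those of its trails that lie
in $C$ form a wave on $R_\alpha$ in the network
$(V,C)-(S_\alpha\cap C)$. Apply Lemma~\ref{merge} to these waves in
$(V,C)$. If $C=C_\beta$ for some $\beta$, use a well-order of the
indices in which $\beta$ comes first; otherwise use the usual order.
Let $\cu$ be the union of the resulting warps, over all blocks $C$.
Since the blocks partition $E$, this is a warp within $R$ that covers
$\out_D(R)$. It contains all the trails $Q_\alpha$, which are distinct
and grounded, and each of its non-grounded trails begins with an edge
of $S$.

For each non-grounded $P\in\cu$ choose, by (a), an index $\alpha>0$
such that $P$ begins with $e_\alpha$. Distinct trails $P$ receive
distinct indices. Since $Q_\alpha$ ends at $\tail(e_\alpha)$, we may
replace $Q_\alpha$ and $P$ by their concatenation. Doing so for all
such $P$ turns $\cu$ into a wave on $R$ in $D$. This wave still
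contains the spare trail $Q_0$, contradicting the assumption that $D$
is unhindered.
\end{proof}

\section{Proof of the linkability theorem}\label{sec:link}

Call $M\subseteq E$ \emph{removable} from $D$ if the network $(V,M)$ is
linkable and $D-M$ is unhindered. Theorem~\ref{hall} is the case $N=E$
of the following.

\begin{theorem}\label{removable}
Let $D$ be an unhindered network, and $\kappa$ an infinite cardinal.
Every set $N$ of at most $\kappa$ edges is contained in a removable set
of at most $\kappa$ edges.
\end{theorem}

\begin{proof}
We use induction on $\kappa$, for all networks simultaneously. For an
uncountable cardinal $\mu$, let $Z_\mu$ be a function given by
Theorem~\ref{closed} for $D$ and $\mu$.

\medskip\noindent
\textbf{Case I: $\kappa=\aleph_0$.}
We define countable sets $N=N_0\subseteq N_1\subseteq\cdots$ and finite
warps $\emptyset=\cp_0\subseteq\cp_1\subseteq\cdots$ of
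$s$--$t$-trails, with $D-E[\cp_n]$ unhindered. If $N_n$ has a source
edge not covered by $\cp_n$, choose one, apply Theorem~\ref{one} to it
in $D-E[\cp_n]$, and add the resulting trail to $\cp_n$ to form
$\cp_{n+1}$. Otherwise let $\cp_{n+1}=\cp_n$. In both cases put
\[
N_{n+1}=N_n\cup E[\cp_{n+1}]\cup\bigcup_{e\in N_n}Z_{\aleph_1}(e).
\]
To specify the choice, list each $N_k$ as $e_{k,0},e_{k,1},\dots$ when
it is defined, and at step $n$ take an uncovered source edge $e_{k,j}$
with $k\le n$ and $k+j$ minimal. Then every source edge of the
countable set $M=\bigcup_nN_n$ is eventually covered, so
$\bigcup_n\cp_n$ is a linkage of $(V,M)$. Since $M$ is
$Z_{\aleph_1}$-closed, $D-M$ is unhindered.

\medskip
For uncountable $\kappa$, let $\lambda=\cf(\kappa)$. We construct an
increasing sequence $(M_\alpha:\alpha\le\lambda)$ of edge sets, with
every $D-M_\alpha$ unhindered. Let $M_0=\emptyset$, and take unions at
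limit ordinals. Given $M_\alpha$, where $\alpha<\lambda$, we shall
specify below a set $Y_\alpha$ of fewer than $\kappa$ edges. By the
induction hypothesis there is a set
$L_\alpha\supseteq Y_\alpha\setminus M_\alpha$, removable from
$D-M_\alpha$, with $|L_\alpha|\le|Y_\alpha|+\aleph_0$. Put
$M_{\alpha+1}=M_\alpha\cup L_\alpha$. Then
$Y_\alpha\subseteq M_{\alpha+1}$, and $D-M_{\alpha+1}$ is unhindered.

The final set $M_\lambda$ is the disjoint union of the sets $L_\alpha$.
So $|M_\lambda|\le\kappa$, and linkages of the networks $(V,L_\alpha)$
together form a linkage of $(V,M_\lambda)$. It remains to choose the
sets $Y_\alpha$ so that their union contains $N$, and so that
$D-M_\delta$ is unhindered for every limit ordinal $\delta\le\lambda$.

\medskip\noindent
\textbf{Case II: $\kappa$ is uncountable and regular.}
Write $N=\bigcup_{\alpha<\kappa}N_\alpha$ with $|N_\alpha|\le1$, and
let
\[
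Y_\alpha=N_\alpha\cup\bigcup_{e\in M_\alpha}Z_\kappa(e).
\]
By regularity, $M_\alpha$ and $Y_\alpha$ have cardinality less than
$\kappa$ for all $\alpha<\kappa$. For a limit ordinal
$\delta\le\kappa$, the set $M_\delta$ is $Z_\kappa$-closed and has
cardinality at most $\kappa$. So $D-M_\delta$ is unhindered.

\medskip\noindent
\textbf{Case III: $\kappa$ is singular.}
As is usual in singular compactness arguments \cite{shelah}, fix a
strictly increasing continuous sequence of cardinals
$(\kappa_\alpha:\alpha\le\lambda)$ with $\kappa_0>\lambda$ and
$\kappa_\lambda=\kappa$. Write $N=\bigcup_{\alpha<\lambda}N_\alpha$
with $|N_\alpha|\le\kappa_\alpha$, and let
\[
Y_\alpha=N_\alpha\cup\bigcup\bigl\{Z_{\kappa_\beta}(e):\
e\in M_\alpha,\ \beta\le\lambda,\
|Z_{\kappa_\beta}(e)|\le\kappa_\alpha\bigr\}.
\]
By induction on $\alpha$, both $M_\alpha$ and $Y_\alpha$ have
cardinality at most $\kappa_\alpha$. Let $\delta\le\lambda$ be a limit
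ordinal, and let $e\in M_\delta$. Since
$|Z_{\kappa_\delta}(e)|<\kappa_\delta=\sup_{\alpha<\delta}\kappa_\alpha$,
there is $\alpha<\delta$ with $e\in M_\alpha$ and
$|Z_{\kappa_\delta}(e)|\le\kappa_\alpha$. Then
$Z_{\kappa_\delta}(e)\subseteq Y_\alpha\subseteq M_\delta$. Thus
$M_\delta$ is $Z_{\kappa_\delta}$-closed. As
$|M_\delta|\le\kappa_\delta$, the network $D-M_\delta$ is unhindered.
\end{proof}

This establishes Theorem~\ref{hall}, and with it Theorem~\ref{main}.

\section{An open problem}

Nash-Williams conjectured that Edmonds' matroid intersection theorem
extends, in the manner of Theorem~\ref{main}, to any two finitary
matroids on a common ground set (see \cite{az}). Jo\'o \cite{jmatroid}
proved this for countable ground sets, again by means of waves and
hindrances. In Section~\ref{sec:link}, the passage from the countable
case to the general one used only Theorem~\ref{closed} and the fact
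that linkages of successive pieces fit together. This suggests:

\begin{problem}
Does Theorem~\ref{closed} have an analogue for pairs of finitary
matroids?
\end{problem}

\end{document}
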